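\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title[Dirichlet norms and chord-arc curves]
{Dirichlet norms and chord-arc curves:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on a rectifiable Jordan curve has an interior Dirichlet norm, an exterior Dirichlet norm and a Douglas norm. Wei and Zinsmeister proved that the equivalence of these three seminorms characterizes chord-arc curves. We give a short proof that uses no quasiconformal theory. Sufficiency follows from an explicit extension formula and a duality argument, and necessity from two test functions. The proof also shows that the Douglas norm dominates both Dirichlet norms on every rectifiable Jordan curve, with an absolute constant.
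\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet energy of a function $U$ on a domain $\Omega$ of the Riemann sphere is
$$
D_\Omega(U)=\frac1{2\pi}\iint_\Omega|\nabla U|^2\,dxdy .
$$
Let $\Gamma\subset\mathbb C$ be a rectifiable Jordan curve with interior $\Omega_i$ and exterior $\Omega_e\ni\infty$. A function $u$ on $\Gamma$, with harmonic extensions $U_i$ and $U_e$ to the two sides, can be measured by
$$
\|u\|_i^2=D_{\Omega_i}(U_i),\qquad \|u\|_e^2=D_{\Omega_e}(U_e),
$$
or by its Douglas norm
$$
\|u\|_\Gamma^2=\frac1{4\pi^2}\iint_{\Gamma\times\Gamma}
\Big|\frac{u(\zeta)-u(\xi)}{\zeta-\xi}\Big|^2|d\zeta||d\xi| .
$$
On the unit circle $\mathbb S$ the three numbers agree, by a formula of Douglas \cite{Dou}. The main theorem of Wei and Zinsmeister \cite{WZ1} says that \emph{the three seminorms are equivalent if and only if $\Gamma$ is chord-arc}. Our purpose is to give a simpler proof of it.

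In \cite{WZ1} both directions go through quasicircles. Sufficiency rests on the quasisymmetry of the Riemann map of a quasidisk, on the theorem of Nag and Sullivan \cite{NS} that quasisymmetric maps act boundedly on $H^{1/2}(\mathbb S)$, and on Ahlfors' reflection. For necessity, moduli of quadrilaterals and conformal welding show that $\Gamma$ is a quasicircle, a result due to Schippers and Staubach \cite{SS}. A delicate criterion of Meyer then gives Ahlfors regularity. The extensions to other exponents \cite{LSY,WZ2,WZ3} also assume or first prove that $\Gamma$ is a quasicircle. The closest to our argument is \cite[Sect.~4]{WZ2}, where a cut-off linear function replaces Meyer's criterion in the range $1<p<2$. The same function is one of our two tests.

The proof below uses no quasicircles, quasisymmetric maps or welding in either direction, and it does not need Meyer's criterion or a bi-Lipschitz extension theorem. It consists of three observations.
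\begin{enumerate}
\item Averaging $u$ against $|z-\zeta|^{-4}|d\zeta|$ gives an extension whose energy is controlled by $\|u\|_\Gamma^2$, whatever the curve.
\item The integral $\int\bar u\,dv$ does not depend on the parametrization. On a chord-arc curve this turns the inequality of (1) into the opposite one.
\item If a chord is a crosscut, a cut-off function living on one side of it has bounded energy, while its Douglas integral grows at least like the logarithm of the ratio of arc to chord.
\end{enumerate}

Sect.~2 lists the textbook facts that we use. Sects.~3, 4 and 5 carry out (1), (2) and (3). At the end we deduce the formulation in terms of function spaces, without the quasicircle hypothesis of \cite[Theorem~3(1)]{WZ1}.

\section{Dirichlet norms on a rectifiable curve}

From now on $\Gamma$ is a rectifiable Jordan curve. Functions on $\Gamma$ are complex-valued, measurable, and identified when they agree almost everywhere for arc length. Seminorms may take the value $+\infty$. Let $\varphi_i,\varphi_e$ be conformal maps of the unit disk $\mathbb D$ onto $\Omega_i,\Omega_e$. We write $(\Omega,\varphi,\|\cdot\|_\Omega)$ for either $(\Omega_i,\varphi_i,\|\cdot\|_i)$ or $(\Omega_e,\varphi_e,\|\cdot\|_e)$.

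We use the following classical results; see \cite[Ch.~2]{Ahl} for (A) and \cite[Chs.~1, 2, 6]{Pom} for (B) and (C).
\begin{itemize}
\item[(A)] (Douglas formula, Dirichlet's principle.) If $f\in L^1(\mathbb S)$ has Poisson integral $Pf$, then
$$
\|f\|_{\mathbb S}^2=\sum_{n\in\mathbb Z}|n||\hat f(n)|^2=D_{\mathbb D}(Pf).
$$
If $f$ is the restriction of $V\in C^1(\overline{\mathbb D})$, this is at most $D_{\mathbb D}(V)$.
\item[(B)] (Carath\'eodory, F. and M. Riesz.) The map $\varphi$ extends to a homeomorphism of the closures, under which the sets of length zero in $\mathbb S$ and in $\Gamma$ correspond. Moreover, $\varphi_i'$ has a finite nonzero radial limit almost everywhere.
\item[(C)] (Koebe.) For $w\in\mathbb D$, $\operatorname{dist}(\varphi_i(w),\Gamma)\ge\frac14(1-|w|)|\varphi_i'(w)|$.
\end{itemize}

The harmonic extension of $u$ to $\Omega$ is $P(u\circ\varphi)\circ\varphi^{-1}$; we put $\|u\|_\Omega=\infty$ if $u\circ\varphi\notin L^1(\mathbb S)$. By Fubini's theorem a function of finite Douglas norm is square integrable. Hence (A) and the conformal invariance of the energy give, for every $u$,
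\begin{equation}\label{pull}
\|u\|_\Omega=\|u\circ\varphi\|_{\mathbb S}.
\end{equation}
As in \cite{WZ1}, the spaces $\mathcal H(\Gamma,\Omega)$ and $H^{1/2}(\Gamma)$ are defined by $\|u\|_\Omega<\infty$ and $\|u\|_\Gamma<\infty$, and $E(\Gamma)$ consists of the restrictions to $\Gamma$ of functions in $C_0^\infty(\mathbb C)$. The three seminorms and the class $E(\Gamma)$ are invariant under similarities.

Dirichlet's principle will be applied in the following form.

\begin{lem}\label{dir}
If $U\in C^1(\Omega)$ and $U(\varphi(rw))\to u(\varphi(w))$ as $r\to1$ for almost every $w\in\mathbb S$, then $\|u\|_\Omega^2\le D_\Omega(U)$.
\end{lem}

\begin{proof}
For $V_r(w)=U(\varphi(rw))$, (A) gives $\|V_r\|_{\mathbb S}^2\le D_{\mathbb D}(V_r)\le D_\Omega(U)$. Let $r\to1$, and use Fatou's lemma and \eqref{pull}.
\end{proof}

\section{Extension over a rectifiable Jordan domain}

In this section we show that half of the equivalence requires no geometric assumption.

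\begin{theo}\label{ext}
For every rectifiable Jordan curve $\Gamma$ and every $u$,
$$
\max(\|u\|_i,\|u\|_e)\le16\pi\|u\|_\Gamma .
$$
\end{theo}

\begin{proof}
It is enough to treat $\|u\|_i$. Indeed, for $z_0\in\Omega_i$ the map $T(z)=1/(z-z_0)$ sends $\Omega_e$ onto the interior of the rectifiable curve $T(\Gamma)$, and it preserves Douglas norms because $|T(\zeta)-T(\xi)|^2=|T'(\zeta)||T'(\xi)||\zeta-\xi|^2$. We may also assume that $\|u\|_\Gamma<\infty$, so that $u\in L^2(\Gamma)$.

For $z\in\Omega_i$ define a probability measure $\mu_z$ on $\Gamma$ and a smooth function $U$ by
$$
\rho(z)=\int_\Gamma\frac{|d\zeta|}{|z-\zeta|^4},\qquad
d\mu_z(\zeta)=\frac{|d\zeta|}{\rho(z)|z-\zeta|^4},\qquad
U(z)=\int_\Gamma u\,d\mu_z .
$$
Let $\delta=\operatorname{dist}(z,\Gamma)$. Since $\Gamma$ surrounds a disk of radius $\delta$, its length exceeds $2\delta$. Following $\Gamma$ for a length $\delta$ in both directions from a point nearest to $z$, we find
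\begin{equation}\label{rho}
\rho(z)\ge2\int_0^\delta\frac{ds}{(\delta+s)^4}\ge\frac1{2\delta^3}.
\end{equation}

We first estimate the energy of $U$. By the quotient rule,
$$
\nabla U(z)=\frac1{\rho(z)}\int_\Gamma\big(u(\zeta)-U(z)\big)\,\nabla_z|z-\zeta|^{-4}\,|d\zeta|,
$$
so $|\nabla U(z)|\le\frac4\delta\int|u-U(z)|\,d\mu_z$. The Cauchy--Schwarz inequality and \eqref{rho} give
\begin{align*}
|\nabla U(z)|^2&\le\frac{16}{\delta^2}\int|u-U(z)|^2d\mu_z
=\frac8{\delta^2}\iint|u(\zeta)-u(\xi)|^2d\mu_z(\zeta)d\mu_z(\xi)\\
&\le32\iint_{\Gamma\times\Gamma}|u(\zeta)-u(\xi)|^2\frac{\delta^4}{|z-\zeta|^4|z-\xi|^4}\,|d\zeta||d\xi| .
\end{align*}
Both $|z-\zeta|$ and $|z-\xi|$ are at least $\delta$. Together with the parallelogram law this yields
$$
\frac{\delta^4}{|z-\zeta|^4|z-\xi|^4}\le\frac1{\max(|z-\zeta|,|z-\xi|)^4}
\le\Big(\Big|z-\frac{\zeta+\xi}2\Big|^2+\frac{|\zeta-\xi|^2}4\Big)^{-2}.
$$
The integral of the right side over $z\in\mathbb C$ equals $4\pi/|\zeta-\xi|^2$. Therefore
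$$
D_{\Omega_i}(U)\le\frac1{2\pi}\cdot32\cdot4\pi\cdot4\pi^2\|u\|_\Gamma^2=(16\pi)^2\|u\|_\Gamma^2 .
$$

It remains to check the boundary condition of Lemma \ref{dir}. The integral
$$
G(\xi)=\int_\Gamma\Big|\frac{u(\zeta)-u(\xi)}{\zeta-\xi}\Big|^2|d\zeta|
$$
is finite for almost every $\xi\in\Gamma$. For $\zeta,\xi\in\Gamma$ the triangle inequality gives $|\zeta-\xi|/|z-\zeta|^2\le2|z-\xi|/\delta^2$. Hence, by \eqref{rho},
\begin{equation}\label{bv}
|U(z)-u(\xi)|^2\le\int|u-u(\xi)|^2d\mu_z\le8\,G(\xi)\,\frac{|z-\xi|^2}{\delta}.
\end{equation}
Take $\xi=\varphi_i(w)$ and $z=\varphi_i(rw)$. By (B), for almost every $w\in\mathbb S$ we have $G(\xi)<\infty$, and $|\varphi_i'|$ lies between two positive constants on the radius $[0,w)$. For such $w$ we get $|z-\xi|=O(1-r)$, while $\delta/(1-r)$ is bounded below by (C). So the right side of \eqref{bv} tends to $0$ as $r\to1$, and Lemma \ref{dir} applies.
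\end{proof}

We make two comments on this theorem.
\begin{enumerate}
\item[(i)] The formula for $U$ is a continuous version of Shepard's inverse distance interpolation \cite{She}. Extension by averaging is the standard method for Ahlfors-regular sets; see \cite{JW}. The point here is that only the lower bound \eqref{rho} is needed, and every curve satisfies it.
\item[(ii)] Theorem 3(2) of \cite{WZ1} uses a non-Smirnov domain to exhibit one rectifiable quasicircle that is not chord-arc and satisfies $\|\cdot\|_i\le C\|\cdot\|_\Gamma$. By Theorem \ref{ext}, every non-chord-arc rectifiable quasicircle is such an example.
\end{enumerate}

\section{Chord-arc curves}

We now obtain the opposite inequality on chord-arc curves.

\begin{df}
The curve $\Gamma$ is $K$-chord-arc if any two points $a,b\in\Gamma$ are joined by a subarc of length at most $K|a-b|$. It is chord-arc if this holds for some $K$.
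\end{df}

\begin{theo}\label{suff}
If $\Gamma$ is $K$-chord-arc, then for every $u$,
$$
\frac1{16\pi}\max(\|u\|_i,\|u\|_e)\le\|u\|_\Gamma\le16\pi K^2\min(\|u\|_i,\|u\|_e).
$$
\end{theo}

The proof rests on the fact that an inequality between two parametrizations can always be reversed. Call a homeomorphism $\mathbb S\to\Gamma$ \emph{admissible} if it and its inverse preserve sets of length zero. An arc-length parametrization is admissible, and by (B) so are $\varphi_i$ and $\varphi_e$.

\begin{lem}\label{dual}
Let $\alpha,\beta$ be admissible. If $\|u\circ\beta\|_{\mathbb S}\le A\|u\circ\alpha\|_{\mathbb S}$ for every $u$, then $\|u\circ\alpha\|_{\mathbb S}\le A\|u\circ\beta\|_{\mathbb S}$ for every $u$.
\end{lem}

\begin{proof}
The circle homeomorphism $h=\alpha^{-1}\circ\beta$ preserves null sets, so it is absolutely continuous. We know that $\|g\circ h\|_{\mathbb S}\le A\|g\|_{\mathbb S}$ for all $g$, and we must show that $\|f\|_{\mathbb S}\le A\|f\circ h\|_{\mathbb S}$ whenever the right side is finite. We may assume that $f$ is bounded: composing $f$ with the nearest-point projection onto $\{|z|\le k\}$ does not increase the right side, and Fatou's lemma applies to the left side as $k\to\infty$.

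For $F$ bounded and $g$ absolutely continuous on $\mathbb S$, put
$$
\omega(F,g)=\frac1{2\pi i}\int_{\mathbb S}\overline F\,dg
=\lim_{N\to\infty}\sum_{|n|\le N}\Big(1-\frac{|n|}N\Big)\,n\,\overline{\hat F(n)}\,\hat g(n).
$$
The second equality holds because the Fej\'er means of $g'$ converge in $L^1$. By (A) and the Cauchy--Schwarz inequality, $|\omega(F,g)|\le\|F\|_{\mathbb S}\|g\|_{\mathbb S}$ when both factors are finite.

Now choose $g(e^{it})=\sum_{|n|\le m}\operatorname{sgn}(n)\hat f(n)e^{int}$, so that
$$
\omega(f,g)=\sum_{|n|\le m}|n||\hat f(n)|^2=\|g\|_{\mathbb S}^2 .
$$
A change of variable gives $\omega(f\circ h,g\circ h)=\pm\omega(f,g)$, according to the orientation of $h$. Thus
$$
\|g\|_{\mathbb S}^2\le\|f\circ h\|_{\mathbb S}\|g\circ h\|_{\mathbb S}\le A\|f\circ h\|_{\mathbb S}\|g\|_{\mathbb S}.
$$
Hence $\|g\|_{\mathbb S}\le A\|f\circ h\|_{\mathbb S}$, and $\|g\|_{\mathbb S}\to\|f\|_{\mathbb S}$ as $m\to\infty$.
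\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
The first inequality is Theorem \ref{ext}. For the second, rescale $\Gamma$ to have length $2\pi$ and let $\gamma:\mathbb S\to\Gamma$ be an arc-length parametrization. The chord-arc condition gives $|w-w'|\le K|\gamma(w)-\gamma(w')|$ on $\mathbb S$, and so $\|u\|_\Gamma\le K\|u\circ\gamma\|_{\mathbb S}$. By \eqref{pull} and Theorem \ref{ext}, on either side of $\Gamma$ we have
$$
\|u\circ\varphi\|_{\mathbb S}\le16\pi K\|u\circ\gamma\|_{\mathbb S}\quad\text{for every }u.
$$
Lemma \ref{dual} allows us to exchange $\varphi$ and $\gamma$ here. Therefore
\[
\|u\|_\Gamma\le K\|u\circ\gamma\|_{\mathbb S}\le16\pi K^2\|u\circ\varphi\|_{\mathbb S}=16\pi K^2\|u\|_\Omega .\qedhere
\]
\end{proof}

The form $\omega$ is the Hermitian version of the symplectic form on $H^{1/2}(\mathbb S)$, whose invariance under reparametrization is central in \cite{NS}. Lemma \ref{dual} is a version of the familiar fact that a symplectic operator and its inverse have the same norm.

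\section{About the converse}

In this section we read off the chord-arc condition directly from two test functions.

\begin{theo}\label{nec}
Suppose that
\begin{equation}\label{hyp}
\|u\|_\Gamma\le C\min(\|u\|_i,\|u\|_e)\quad\text{for all }u\in E(\Gamma).
\end{equation}
Then $\Gamma$ is $K$-chord-arc, with $K$ depending only on $C$.
\end{theo}

The proof occupies the next two subsections. Fix $\psi\in C_0^\infty(\mathbb C)$ with $\psi(z)=1$ for $|z|\le1$ and $\psi(z)=0$ for $|z|\ge2$. Define absolute constants $c_1,c_2>0$ by $c_1^2=D_{\mathbb C}(z\psi(z/2))$ and $c_2^2=D_{\mathbb C}(\psi)$, and put
$$
M=2\pi c_1C,\qquad K=\max\big(1,\,M\exp(8\pi^2c_2^2C^2)\big).
$$

\subsection{Chords that are crosscuts}\label{cross}
Let $a,b$ be distinct points of $\Gamma$ such that the open segment $(a,b)$ does not meet $\Gamma$. After a similarity we have $a=-1/2$ and $b=1/2$. Let $\Gamma_1,\Gamma_2$ be the two closed subarcs with endpoints $a,b$, and let $L$ be the smaller of their lengths. We claim that $L\le K$. We may assume that $L>M$.

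The first test function is the restriction $v$ of $z\psi(z/2)$ to $\Gamma$. Its difference quotient equals $1$ for pairs of points in $\{|z|<2\}$. By \eqref{hyp} and Lemma \ref{dir},
\begin{equation}\label{reg}
\operatorname{length}(\Gamma\cap\{|z|<2\})\le2\pi\|v\|_\Gamma\le2\pi Cc_1=M .
\end{equation}

The second test function is
$$
u=1-\psi\ \text{ on }\Gamma_1,\qquad u=0\ \text{ on }\Gamma_2 .
$$
It belongs to $E(\Gamma)$: it is the restriction of $\eta(1-\psi)$, where $\eta\in C_0^\infty(\mathbb C)$ equals $1$ on $\Gamma_1\setminus\mathbb D$ and $0$ on $\Gamma_2$, two disjoint compact sets.

Let $\Omega$ be the side of $\Gamma$ that contains $(a,b)$. This crosscut divides $\Omega$ into two Jordan domains $\Omega_1,\Omega_2$ of the sphere, with $\partial\Omega_j=\Gamma_j\cup[a,b]$. Put $U=1-\psi$ on $\overline{\Omega}_1$ and $U=0$ on $\overline{\Omega}_2$. Since $1-\psi$ vanishes near $[a,b]$ and is constant near $\infty$, the function $U$ is smooth in $\Omega$ and continuous on $\overline\Omega$. It equals $u$ on $\Gamma$, and $|\nabla U|\le|\nabla\psi|$. By \eqref{hyp} and Lemma \ref{dir},
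\begin{equation}\label{up}
\|u\|_\Gamma\le C\|u\|_\Omega\le Cc_2 .
\end{equation}

To bound $\|u\|_\Gamma$ from below, let $\gamma_j(s)$, $0\le s\le L$, be the point of $\Gamma_j$ at arc length $s$ from $a$. Then $|\gamma_1(s)-\gamma_2(t)|\le s+t$ and $u(\gamma_2(t))=0$. By \eqref{reg}, $u(\gamma_1(s))=1$ for all $s$ outside a set $X$ of measure at most $M$. Hence
$$
4\pi^2\|u\|_\Gamma^2\ge\int_{[0,L]\setminus X}\int_0^s\frac{dt\,ds}{(s+t)^2}
=\int_{[0,L]\setminus X}\frac{ds}{2s}\ge\int_M^L\frac{ds}{2s}=\frac12\log\frac LM ,
$$
where the last inequality holds because $1/s$ is decreasing. Comparing with \eqref{up}, we obtain $L\le K$.

\subsection{Arbitrary chords}
Now let $a,b$ be any two points of $\Gamma$. The components of $[a,b]\setminus\Gamma$ are at most countably many open segments, and Sect.~\ref{cross} applies to each of them. Define $\sigma:[a,b]\to\Gamma$ as follows. It is the identity on $[a,b]\cap\Gamma$, and it maps each component, at constant speed, onto a shortest subarc of $\Gamma$ with the same endpoints. This speed is at most $K$.

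Modifying the identity in this way on finitely many components gives a $K$-Lipschitz map of $[a,b]$ into $\mathbb C$. As a pointwise limit of such maps, $\sigma$ is $K$-Lipschitz. It is therefore a path in $\Gamma$ from $a$ to $b$ of length at most $K|a-b|$. Its image is connected, so it contains one of the two subarcs joining $a$ to $b$. This proves Theorem \ref{nec}. \qed

\medskip

The test function $v$ is the one used in \cite[Sect.~4]{WZ2}. Cutting off a function on one side of a crosscut is a classical device in the study of Sobolev extension domains (compare \cite{Jon}), and the reduction to straight crosscuts is familiar for John domains and quasidisks \cite[Ch.~5]{Pom}. In those settings one controls diameters. Here the Douglas integral controls the length itself.

\subsection{The function spaces}
Theorems \ref{suff} and \ref{nec} prove the theorem of Wei and Zinsmeister. We finish with its formulation in terms of spaces, where a single inclusion turns out to be enough.

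\begin{cor}\label{all}
For a rectifiable Jordan curve $\Gamma$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Gamma$ is chord-arc.
\item[\rm(ii)] The seminorms $\|\cdot\|_i$, $\|\cdot\|_e$, $\|\cdot\|_\Gamma$ are equivalent on $E(\Gamma)$.
\item[\rm(iii)] $\mathcal H(\Gamma,\Omega_i)=\mathcal H(\Gamma,\Omega_e)=H^{1/2}(\Gamma)$, with equivalent seminorms.
\item[\rm(iv)] $\mathcal H(\Gamma,\Omega)\subset H^{1/2}(\Gamma)$ for at least one side $\Omega$ of $\Gamma$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{suff}, (i) implies (ii) and (iii). By Theorem \ref{nec}, (ii) implies (i). Clearly (iii) implies (iv).

Assume (iv), and let $\Omega'$ be the other side of $\Gamma$. By \eqref{pull} and (A), the functions $u\in\mathcal H(\Gamma,\Omega)$ for which $u\circ\varphi$ has mean zero form a Hilbert space, in which every convergent sequence has a subsequence converging almost everywhere. The sets $\{\|u\|_\Gamma\le n\}$ cover this space and are closed by Fatou's lemma. Baire's theorem then gives a constant $C$ with $\|u\|_\Gamma\le C\|u\|_\Omega$ for every $u$.

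By Theorem \ref{ext}, $\|u\|_{\Omega'}\le16\pi C\|u\|_\Omega$ for every $u$. Lemma \ref{dual}, applied to the two Riemann maps, gives $\|u\|_\Omega\le16\pi C\|u\|_{\Omega'}$. So \eqref{hyp} holds with the constant $\max(C,16\pi C^2)$, and Theorem \ref{nec} gives (i).
\end{proof}

For rectifiable quasicircles, (iv) $\Rightarrow$ (i) is Theorem 3(1) of \cite{WZ1}. A one-sided formulation, with an isomorphism in place of the inclusion, is stated in \cite[Theorem~2.8]{Mat} with reference to \cite{WZ1}.

\end{document}
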